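\documentclass[letterpaper,english,aps,nofootinbib,prd,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts,bm,slashed}

\begin{document}
\def\M{\mathcal{M}}
\def\pggg{\text{p-Ps}\to 3\gamma}
\def\pPs{\text{p-Ps}}
\def\kh{\hat{\bm k}}
\def\lh{\hat{\bm l}}

\title{Parapositronium decay into three photons at first order in the Fermi constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop electroweak amplitude for parapositronium to decay into three photons is suppressed by six powers of the weak boson mass. We derive this suppression from a Fierz identity, selection rules, and a zero at threshold, and show that one virtual photon removes it. The two-loop amplitude is nonzero at first order in $G_F$: for one of its partial waves we obtain the two leading soft-photon logarithms in closed form, with all diagrams included. The Standard Model rate is therefore proportional to $\alpha^8G_F^2m_e^5$, without the factor $(m_e/m_Z)^8$. We do not evaluate its coefficient exactly. An estimate gives a branching ratio of order $10^{-45}$, about 30 orders of magnitude above the one-loop value.
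\end{abstract}
\maketitle

\section{Introduction}

Parapositronium (p-Ps) is even under charge conjugation $C$, while three photons are odd. The decay $\pggg$ thus needs the weak interaction. How many powers of the weak boson mass does it cost?

Bernreuther and Nachtmann \cite{BN} expected one power of the Fermi constant $G_F$ in the amplitude and estimated a branching ratio of $10^{-27}$. Explicit calculations gave much less. The $W$ loops were evaluated in Ref.~\cite{PC}, and the $Z$ loops by Czarnecki, Dagia, Gao, and Toor \cite{CDGT} (see also \cite{CD}). Both amplitudes begin at order $1/m_{W,Z}^6$. Together they give
\begin{equation}
\Gamma_{\text{1-loop}}=1.1\cdot10^{-80}\text{ eV},\qquad \text{BR}_{\text{1-loop}}=2.1\cdot10^{-75},
\label{eq:old}
\end{equation}
which Ref.~\cite{CDGT} proposed as an upper limit on the Standard Model rate. The cancellation of the $1/m_Z^2$ and $1/m_Z^4$ terms was left unexplained.

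Here we explain that cancellation and show that it does not survive electromagnetic corrections. The leading behavior is
\begin{equation}
\text{BR}(\pggg)=c\,\alpha^3\left(G_Fm^2Q\right)^2,\qquad c>0,
\label{eq:main}
\end{equation}
where $m$ is the electron mass, $Q=1-4\sin^2\theta_W$, and $c$ is a pure number. This exceeds the one-loop rate by the parametric factor $\alpha^2(m_Z/m)^8\sim10^{38}$.

Given the cancellations at one loop, power counting cannot establish that $c\neq0$. We establish it by computing terms of the complete two-loop amplitude that are nonanalytic in the energy of one photon. These terms can be assembled from simpler on-shell amplitudes.

We use the threshold expansion \cite{BS}, which has been applied, along with related nonrelativistic methods, to soft photons in orthopositronium decay \cite{soft}. Our argument for the vanishing at order $1/m_Z^2$ adapts Gell-Mann's theorem on $\gamma\gamma\to\nu\bar\nu$ \cite{GM} and extends the arguments given for annihilation diagrams in Ref.~\cite{CDGT}.

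\section{Decay amplitude}

We set $\hbar$ and the speed of light to one, and denote the electron charge by $e$. The incoming leptons each have momentum $q$, with $q^2=m^2$.

\subsection{Effective interaction and projection}

At order $G_F$, the $C$-odd interaction of electrons is
\begin{equation}
\mathcal L=\kappa\,V_\mu A^\mu=\kappa\,(J_R^2-J_L^2),\qquad \kappa=\frac{G_FQ}{2\sqrt2},
\label{eq:L}
\end{equation}
where $V^\mu=\bar\psi\gamma^\mu\psi$, $A^\mu=\bar\psi\gamma^\mu\gamma_5\psi$, and $J_{R,L}=(V\pm A)/2$. Both $J_R^2$ and $J_L^2$ are invariant under the Fierz transformation, so the two ways of pairing the fermion lines at the vertex contribute equally. We keep the pairing that puts the two currents on different fermion lines, and double it. At least one of these lines is a closed loop.

Call a diagram factorizable if it falls apart when the two currents are separated. All one-loop diagrams are factorizable, and we show in Sec.~\ref{sec:vanish} that factorizable diagrams sum to zero. The leading diagrams are then of order $\kappa e^5$: a virtual photon of momentum $l$ joins the open electron line to the closed loop. We denote by $\M^{(n)}$, $n=0,1,2,3$, the gauge-invariant sum of those with $n$ real photons on the closed loop. By Furry's theorem the loop contains $V$ for even $n$ and $A$ for odd $n$.

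Let photons 1 and 2 be hard and let the third, with momentum $k$, be soft:
\begin{equation}
x=\frac{k\cdot q}{m^2}\ll1,\qquad s=(k_1+k_2)^2=4m^2(1-x).
\end{equation}
Binding can be neglected for $x\gg\alpha^2$. In the rest frame of $k_1+k_2$, let $\bm n$ be the direction of $\bm k_1$. The soft photon has energy $\omega\simeq mx$, direction $\kh$, and linear polarization $\bm\eta$; we write $\bm h=\kh\times\bm\eta$.

We project the hard pair onto $J^P=2^-$. Its polarization state is then the same as in the ordinary decay $\pPs\to2\gamma$, whose amplitude we call $\M_{2\gamma}$. Angular momentum and $CP$ require the third photon to be a magnetic quadrupole. One form factor describes this partial wave:
\begin{equation}
\M_{2^-}=\M_{2\gamma}\,\frac{ie^3\lambda m^2}{72\pi^3}\,(\bm n\cdot\kh)(\bm n\cdot\bm h)\,\varphi(x),
\qquad \lambda=\frac{4\kappa}{m}.
\label{eq:phi}
\end{equation}

\subsection{Renormalization}

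We use a subtraction scheme that respects the Fierz identity; another choice only redefines $\kappa$. Counterterms are operators of dimension at most six that are odd under $C$ and $P$. By the equations of motion they vanish or reduce to Eq.~\eqref{eq:L}, whose one-loop matrix element is zero. Infrared divergences cancel because the two incoming charges are opposite and have the same velocity.

The two-loop amplitude is therefore finite. It depends on the weak scale only through $\kappa$, which we take at low energy. The remaining effects of heavier charged particles are suppressed by powers of $m/m_\mu$.

\subsection{Expansion in regions}

For $x\ll1$ a loop momentum can be hard ($\sim m$), potential (energy $\sim\omega$, momentum $\sim\sqrt{m\omega}$), or ultrasoft ($\sim\omega$). Regions with all components of order $\sqrt{m\omega}$ are scaleless here. There is at most one potential loop, since no diagram in $\M^{(n)}$ has two successive $e^+e^-$ loops near threshold.

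In $4-2\epsilon$ dimensions, integer powers of $x$ come from the hard--hard and hard--ultrasoft regions, with factors $1$ and $x^{-2\epsilon}$. Half-integer powers come from the potential--hard and potential--ultrasoft regions, with factors $x^{-\epsilon}$ and $x^{-3\epsilon}$. The poles in $\epsilon$ cancel within each pair. Hence every $\ln x$ is fixed by an ultraviolet divergence of the integral over an ultrasoft photon.

Two classes have no such divergence. In $\M^{(0)}$ the vacuum polarization cancels the photon propagator and leaves a scaleless integral. The same happens in $\M^{(1)}$, because the part of the triangle that survives at $l^2=0$ is longitudinal in $A^\mu$ and drops out against the conserved $V_\mu$.

In $\M^{(2)}$ and $\M^{(3)}$ the virtual photon is emitted before the weak vertex and absorbed after it, so all lepton poles in $l^0$ lie on one side of the contour. Closing it on the other side puts the photon on shell. From now on $l=|\bm l|$, and
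\begin{equation}
\int\frac{d^3l}{(2\pi)^3\,2l}\sum_{\bm\varepsilon}N(\bm l)\ \longrightarrow\
\frac{\ln(1/x)}{4\pi^2}\,\Big\langle \text{coefficient of $1/l$ in $lN$ at $l\gg\omega$}\Big\rangle .
\label{eq:log}
\end{equation}
Here $N$ is the rest of the amplitude. The brackets sum over the polarization $\bm\varepsilon$ and average over $\lh$. When $lN$ is rational in $l$, the required coefficient is the sum of its residues.

If the soft real photon is attached to a hard loop, no denominator contains $\omega$ and the integral is again scaleless. Two cases remain: $\M^{(2)}$ with both hard photons on the closed loop, and $\M^{(3)}$ with a potential closed loop.

To evaluate them we use time-ordered perturbation theory, with nonrelativistic normalization of the leptons. Let $|0\rangle$ be the spin singlet and label triplets by a vector, $|\bm w\rangle=\bm\sigma_1\cdot\bm w|0\rangle=-\bm\sigma_2\cdot\bm w|0\rangle$. The total spin acts as $\bm S\cdot\bm a\,|\bm w\rangle=|i\bm a\times\bm w\rangle$. The weak vertex, including the Fierz factor of two, and the magnetic interaction are
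\begin{equation}
H_W=\lambda\,\bm S\cdot(\bm p+\bm p'),\qquad
H_M=-\frac{e}{2m}(\bm\sigma_1-\bm\sigma_2)\cdot\bm B,
\label{eq:H}
\end{equation}
where $\bm p$ and $\bm p'$ are relative momenta.

We also need the low-energy Compton amplitude \cite{LET} for $(\lh,\bm\varepsilon)\to(\kh,\bm\eta)$ on either lepton, in its rest frame. With $\bm b=\lh\times\bm\varepsilon$,
\begin{equation}
T_C=\frac{e^2}{m}\Big[\bm\varepsilon\cdot\bm\eta+\frac{i\omega}{2m}\,\bm\sigma\cdot\bm z+O(x^2)\Big],\qquad
\bm z=\lh\,(\bm b\cdot\bm\eta)-(\bm\varepsilon\cdot\kh)\,\bm h+\bm h\times\bm b .
\label{eq:TC}
\end{equation}
Finally, the tree amplitude for a singlet pair with velocities $\pm\bm v$ to annihilate into two photons has the angular dependence $1/[1-(\bm v\cdot\bm n)^2]$. Its leading $D$ wave is thus contained in
\begin{equation}
\mathcal A_0\,(\bm p\cdot\bm n)^2/m^2,
\label{eq:D}
\end{equation}
where $\mathcal A_0$ is the amplitude at threshold, $|\mathcal A_0|=\sqrt2e^2/m$. Including the p-Ps wave function turns $\mathcal A_0$ into $\M_{2\gamma}$. Triplet pairs with $C=+1$ have even parity and do not feed the $2^-$ state.

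\subsection{The box at threshold}

The closed loop in $\M^{(2)}$ is the light-by-light box. We need it for two real photons of equal helicity, a vector source $\bm a$ at rest, and a constant magnetic field $\bm B$. (An electric field gives even parity.) Its $J=2$ part is the difference between the configurations $\bm a\parallel\bm B\parallel\bm n$ and $\bm a\parallel\bm B\perp\bm n$. The box has long been known \cite{CDP}, but this limit is easily derived in the worldline representation \cite{Schubert}.

On a loop of proper time $T$, each field inserts an orbital term $O_j=i\bm\varepsilon_j\cdot\dot{\bm r}$ or a path-ordered spin term $S_j=\bm\sigma\cdot(\bm B_j+i\chi\bm E_j)$. One takes the spin trace and sums over the chirality $\chi=\pm1$. For $\bm n=\hat{\bm z}$ and incoming photons with $\bm\varepsilon_{1,2}=(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$,
\begin{equation}
S_{1,2}=\tfrac{1-\chi}{2}\sqrt s\,\bm\sigma\cdot\bm\varepsilon_{1,2},\quad
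S_V=\chi\sqrt s\,\bm\sigma\cdot\bm a,\quad
S_B=\oint d\tau\,\bm\sigma\cdot\bm B,\quad
O_B=\tfrac i2\bm B\cdot\oint\bm r\times d\bm r .
\end{equation}
Positions are contracted with $-G$, where $G(\tau,\tau')=|\tau-\tau'|-(\tau-\tau')^2/T$. The plane waves shift the path along $\bm n$ by $-\frac i2\sqrt s\,[G(\tau,\tau_1)-G(\tau,\tau_2)]$.

Let $y_1T$ and $y_2T$ be the arcs from the source to the two photons, and put $y=1-y_1-y_2$ and $Y=y(1-y)$. For $\tau_1>\tau_2>\tau_V$ the contractions that enter are
\begin{equation}
O_V\to\sqrt s\,y\,a_z,\quad
O_jO_V\to-\bm\varepsilon_j\cdot\bm a\,\ddot G_{jV},\quad
O_jO_B\to-\sqrt s\,TY\bm\varepsilon_j\cdot\bm B,\quad
O_1O_2O_B\to2(1-2y)B_z .
\end{equation}
For unit $\bm a$ and $\bm B$ the amplitude is
\begin{equation}
-\frac{e^4\sqrt s}{64\pi^2}\int_0^\infty dT\;\overline{e^{-T(m^2-sy_1y_2)}K},\qquad
\overline f\equiv2\int_0^1dy_1\int_0^{1-y_1}dy_2\,f.
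\label{eq:box}
\end{equation}
With $\Delta=2\delta(y_1)+2\delta(y_2)-4$, where a delta function on the boundary has weight $1/2$, $K$ is the sum of the following terms:
\begin{equation}
\begin{array}{c|cc}
\text{spin insertions}&K_\parallel&K_\perp\\ \hline
\text{none}&16y(1-2y)&4Y\Delta\\
1V,\ 2V&0&4sTY\\
1B,\ 2B&0&-2\Delta\\
12B&4sTy(1-2y)&0\\
12VB&\ -4sT(1-2y)\ &\ -4sT(1-y)
\end{array}
\end{equation}
As a check, for $s\ll m^2$ the two columns give $7$ and $17/2$ times $e^4s^{3/2}/(360\pi^2m^4)$. Both values agree with the Euler--Heisenberg Lagrangian.

At $s=4m^2$, the integral in Eq.~\eqref{eq:box} with $K=K_\parallel-K_\perp$ equals $I/m^2$, where
\begin{equation}
I=\frac{16}3+\overline{\left(\frac{-8+32y-48y^2}{1-4y_1y_2}\right)}+\overline{\left(\frac{16Y}{(1-4y_1y_2)^2}\right)} .
\end{equation}
Substituting $y_{1,2}=\frac12(1\pm t)\sin\theta$ and integrating over $t$, we get
\begin{align}
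I&=\frac{16}3+2\int_0^{\pi/2}\theta\,(-24+64\sin\theta-48\sin^2\theta)\,d\theta
+16\int_0^{\pi/2}\frac{\sin^2\theta\cos\theta+\theta\sin\theta}{1+\sin\theta}\,d\theta\nonumber\\
&=\frac{16}3+(104-12\pi^2)+(2\pi^2-8)=\frac{304}3-10\pi^2 .
\end{align}

Both columns also contain $-4sT$ at $y=0$. In the units of $I$, this gives the isotropic singularity $-8\pi/\sqrt x$, which we use to match phase conventions. According to Eq.~\eqref{eq:H}, a source that creates the triplet $|\bm u\rangle$ has the singular amplitude
\begin{equation}
-\frac em\,\mathcal A_0\,\bm u\cdot\bm B\int\frac{d^3p}{(2\pi)^3}\frac1{(\omega+\bm p^2/m)^2}
=-\frac{e\mathcal A_0\,\bm u\cdot\bm B}{8\pi\sqrt x}.
\end{equation}
The anisotropic part for the same source is therefore
\begin{equation}
T_{\text{box}}=\frac{e\mathcal A_0I}{64\pi^2}\,(\bm u\cdot\bm n)(\bm B\cdot\bm n).
\label{eq:Tbox}
\end{equation}
Its magnitude agrees with the direct normalization of Eq.~\eqref{eq:box}, since $|\bm u|=\sqrt2|e\bm a|$. The potential region corrects Eq.~\eqref{eq:Tbox} only at relative order $x^{3/2}$, because creating and annihilating a $D$ wave multiplies $x^{-1/2}$ by $v^4\sim x^2$.

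\subsection{The two logarithms}

\paragraph*{Two photons on the closed loop.}
The open line emits the soft and the virtual photon. Since the initial state is neutral, $lN$ is regular at $l=0$. Its only pole comes from the denominator $1/(-\omega-l)$, when both photons leave the same lepton. Emitting energy $-\omega$ is the same as absorbing $\omega$, so the residue contains the Compton amplitude \eqref{eq:TC}.

The spin-independent term leaves the pair in a singlet. Its axial current is proportional to the total momentum and drops out exactly against $V_\mu$. The spin term produces the triplet $\pm(ie^2\omega/2m^2)|\bm z\rangle$ with relative momentum $\pm\omega(\lh-\kh)/2$, the signs referring to the electron and the positron. After the weak vertex the two contributions add, and Eq.~\eqref{eq:Tbox} applies with
\begin{equation}
\bm u=-\frac{e^2\lambda\omega^2}{2m^2}\,(\lh-\kh)\times\bm z,\qquad \bm B=-i\omega\,\bm b .
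\end{equation}
From Eq.~\eqref{eq:TC},
\begin{align}
\lh\times\bm z&=-(\bm\varepsilon\cdot\kh)\,\lh\times\bm h-\bm b\,(\lh\cdot\bm h),\\
\kh\times\bm z&=(\kh\times\lh)(\bm b\cdot\bm\eta)+(\bm\varepsilon\cdot\kh)\,\bm\eta+\bm h\,(\kh\cdot\bm b).
\end{align}
After multiplying by $\bm n\cdot\bm b$ and summing over polarizations, only the first term of the first line and the last term of the second are even in $\lh$. They give
\begin{equation}
\big\langle\bm n\cdot[(\lh-\kh)\times\bm z]\;\bm n\cdot\bm b\big\rangle=\left(\tfrac13-\tfrac23\right)(\bm n\cdot\kh)(\bm n\cdot\bm h).
\end{equation}
The residue of $l/(-\omega-l)$ is $\omega$. Equation~\eqref{eq:log} now yields
\begin{equation}
\M^{(2)}_{2^-}\Big|_{\log}=-\M_{2\gamma}\,\frac{ie^3\lambda m^2I}{1536\pi^4}\,(\bm n\cdot\kh)(\bm n\cdot\bm h)\,x^4\ln\frac1x\;[1+O(x)].
\label{eq:M2}
\end{equation}

\paragraph*{Three photons on the closed loop.}
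At fixed $l$, the potential loop gives rational functions multiplied by $\sqrt\omega$, $\sqrt l$, or $\sqrt{l+\omega}$, one for each nonzero energy of the intermediate pair. The last two have only half-integer powers of $l$ at large $l$ and do not contribute to Eq.~\eqref{eq:log}. The coefficient of $\sqrt\omega$ is obtained by putting the final pair on shell:
\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\frac{f(\bm p^2)}{-\omega-\bm p^2/m}\ \longrightarrow\ \frac{m\sqrt{m\omega}}{4\pi}\,f(-m\omega).
\label{eq:cut}
\end{equation}
We therefore need the amplitude for producing an on-shell singlet pair of relative momentum $\bm p$.

Magnetic emission of the virtual photon, divided by its energy denominator $-l$, turns p-Ps into $-(ie/m)|\bm b_0\rangle$. Here $\bm b_0$ is the vector $\bm b$ in the p-Ps frame. The weak vertex converts this state to $(e\lambda/m)|\bm p\times\bm b_0\rangle$. Absorption on a final leg is $O(1/l)$, so $lN$ is again regular at $l=0$. Its only poles are at $l\simeq\omega$, where the virtual photon Compton scatters into the real one on a final lepton.

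We evaluate each residue in the rest frame of that lepton (subscript $r$), using the invariance of $d^3l/l$. The measure and the propagator give $-\omega_r$, and the spin term of Eq.~\eqref{eq:TC} returns the pair to the singlet. The positron has the opposite velocity and the opposite spin matrix element. With $\bm v=\bm p/m$, the coefficient of $\ln(1/x)$ is thus
\begin{equation}
f(\bm p)=-\frac{ie^3\lambda}{8\pi^2m^3}\,[R(\bm v)-R(-\bm v)],\qquad
R(\bm v)=\omega_r^2\,\big\langle\bm z_r\cdot(\bm p\times\bm b_0)\big\rangle_r .
\end{equation}
To first order in $\bm v$, the boost gives
\begin{equation}
\omega_r=\omega(1-\bm v\cdot\kh),\qquad
\omega_r\,\bm p\cdot\bm h_r=\omega\,\bm p\cdot\bm h,\qquad
\bm b_0=\bm b_r-(\bm v\cdot\bm b_r)\,\lh_r .
\end{equation}
The averages are
\begin{equation}
\big\langle\bm z\cdot(\bm p\times\bm b)\big\rangle=\tfrac43\,\bm p\cdot\bm h,\qquad
\big\langle(\bm v\cdot\bm b)\,\bm z\cdot(\bm p\times\lh)\big\rangle=\tfrac13(\bm v\cdot\bm h)(\bm p\cdot\kh),
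\end{equation}
and come from the third and the second term of $\bm z$, respectively. Hence
\begin{equation}
R(\bm v)=\omega^2\,\bm p\cdot\bm h\left(\tfrac43-\tfrac53\,\bm v\cdot\kh\right),\qquad
f(\bm p)=\frac{5ie^3\lambda x^2}{12\pi^2m^2}\,(\bm p\cdot\kh)(\bm p\cdot\bm h).
\label{eq:f}
\end{equation}

Two other effects are of the same order but do not feed our partial wave. The recoil shift $\bm p\to\bm p\pm(\bm k-\bm l)/2$ at the weak vertex gives an $S$ wave. The spin-independent Compton term reaches the singlet through Wigner rotations, proportional to $\bm v\times(\bm k-\bm l)/m$. It multiplies $\sum_{\bm\varepsilon}(\bm\varepsilon\cdot\bm\eta)\bm b=\lh\times\bm\eta$. The term with $\bm k$ then averages to zero, and the term with $\bm l$ contains no $\kh$ and is a pure dipole.

We multiply Eq.~\eqref{eq:f} by Eq.~\eqref{eq:D}. The average of $(\bm p\cdot\bm n)^2(\bm p\cdot\kh)(\bm p\cdot\bm h)$ over directions is $\frac2{15}\bm p^4(\bm n\cdot\kh)(\bm n\cdot\bm h)$. With Eq.~\eqref{eq:cut},
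\begin{equation}
\M^{(3)}_{2^-}\Big|_{\log}=\M_{2\gamma}\,\frac{ie^3\lambda m^2}{72\pi^3}\,(\bm n\cdot\kh)(\bm n\cdot\bm h)\,x^{9/2}\ln\frac1x\;[1+O(x)].
\label{eq:M3}
\end{equation}

\subsection{Results}

Equations \eqref{eq:M2} and \eqref{eq:M3} determine the logarithms in the form factor of the full two-loop amplitude:
\begin{equation}
\boxed{\;\varphi(x)=\left[x^{9/2}-\frac{152-15\pi^2}{32\pi}\,x^4\right]\ln\frac1x
+a_2x^2+a_3x^3+a_4x^4+a_{9/2}x^{9/2}+O(x^5\ln x).\;}
\label{eq:result}
\end{equation}
The constants $a_j$ involve the hard regions and are not computed here. Integer powers start at $x^2$ because the photon is a quadrupole, and a $D$-wave potential loop costs a further $x^{5/2}$.

The functions in Eq.~\eqref{eq:result} are linearly independent, so nothing can cancel the logarithms. Either one shows that the amplitude of order $G_Fe^5$ is nonzero in the physical region.

\subsection{Vanishing diagrams}\label{sec:vanish}

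It remains to show that factorizable diagrams vanish. We also explain why the one-loop amplitude has no $1/m_{W,Z}^4$ term.

\paragraph*{Order $1/m_Z^2$.}
Factorizable diagrams sum to products $\langle n\gamma|J^\mu|\text{vac}\rangle\langle(3-n)\gamma|J'_\mu|\pPs\rangle$, where $J$ and $J'$ are $V$ and $A$ in either order.
\begin{itemize}
\item For $n=0$ and $n=1$ the first factor vanishes, by Lorentz invariance and by gauge invariance for an on-shell photon, respectively.
\item For $n=2$, $J=A$. The Landau--Yang theorem \cite{LY} removes its spin-one part. The rest is proportional to $(k_1+k_2)^\mu$ and is annihilated by the conserved $V_\mu$.
\item For $n=3$, $J=V$. The second factor is proportional to $q_\mu$, and conservation of $V$ again gives zero, as noted in Ref.~\cite{CDGT}.
\end{itemize}
This holds with arbitrary QED corrections inside each factor. Through the Fierz identity it also covers the $Z$-exchange diagrams of Ref.~\cite{CDGT}.

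\paragraph*{Order $1/m_{W,Z}^4$.}
Expanding the $Z$ propagator adds the operator $-(\kappa/m_Z^2)V_\mu\partial^2A^\mu$. Its closed-loop contraction vanishes as above. For the other contraction, we apply the Fierz identity to $\partial_\nu(\bar\psi_1\gamma^\mu\psi_2)\,\partial^\nu(\bar\psi_3\gamma_\mu\psi_4)$, with all fields of one chirality, and regroup them as $(14)(32)$.

The covariant derivatives act as $(D_1+D_2)\cdot(D_3+D_4)$. By the Dirac equation, $D_1\cdot D_4+D_2\cdot D_3$ gives products of currents with $m^2$ or total derivatives, which are already covered, and a term $\tilde F^{\mu\nu}(J_\mu J'_\nu+J_\nu J'_\mu)=0$. The rest gives total derivatives and one new structure,
\begin{equation}
t_{\mu\nu}t_5^{\mu\nu},\qquad
t^{\mu\nu}=\tfrac i2\bar\psi\gamma^\mu\overleftrightarrow D^\nu\psi,\qquad
t_5^{\mu\nu}=\tfrac i2\bar\psi\gamma^\mu\gamma_5\overleftrightarrow D^\nu\psi .
\end{equation}
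Here $t$ is $C$-even and $t_5$ is $C$-odd. The case $n=0$ vanishes because $t_5$ is traceless, and $n=3$ because $\langle\text{vac}|t|\pPs\rangle=0$ by parity. For $n=1$ the loop is proportional to $\tilde F^{\mu\nu}$. Since $t^{[\mu\nu]}\propto\epsilon^{\mu\nu\rho\sigma}\partial_\rho A_\sigma$, the product contains $\partial_\rho F^{\rho\sigma}=0$. Only $n=2$ is left.

The hard parts of the $Z$ and $W$ loops, and any contact terms from the preceding steps, are local operators with two electron fields and dimension at most eight. Those with one field strength reduce on shell to dipole moments, which are $C$-even. Those with two contain at most one derivative, and the only $C$-odd one that survives on shell is $t_5^{\mu\nu}F_{\mu\rho}F^\rho{}_\nu$. Its analog is familiar from photon--neutrino scattering \cite{DR}.

All remaining terms therefore contain the same matrix element. For $\eta\cdot q=0$, emission from the two leptons and from the covariant derivative gives
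\begin{equation}
\langle\gamma|t_5^{\mu\nu}|e^+e^-\rangle
=e\,\bar v\Big(\frac{k^\nu}{4q\cdot k}\,[\slashed k\slashed\eta,\gamma^\mu]-\eta^\nu\gamma^\mu\Big)\gamma_5u
\ \propto\ \tfrac12\eta^\mu k^\nu-q^\mu\eta^\nu ,
\label{eq:zero}
\end{equation}
where we used $\bar v\gamma^\mu\gamma_5u\propto q^\mu$ for the singlet, and $k$ need not be soft. In the rest frame of the other two photons, $\eta^0=0$ and $\bm q=\bm k/2$. The $00$ component of Eq.~\eqref{eq:zero} vanishes and its spatial part is antisymmetric. The tensor thus has only spin-one components, which cannot produce two photons. Consequently the one-loop amplitude is $O(1/m_{W,Z}^6)$, as found in Refs.~\cite{PC,CDGT}.

\section{Decay rate}

Partial waves of the hard pair do not interfere in the rate. We square Eq.~\eqref{eq:phi} and integrate with $d^3k/[(2\pi)^32\omega]$. The angular factor, summed over $\bm\eta$ and averaged over directions, is $2/15$. For $x_0\ll1$, up to relative corrections $O(x_0)$, the constant in Eq.~\eqref{eq:main} satisfies
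\begin{equation}
c\ \geq\ \frac1{1215\,\pi^5}\int_0^{x_0}x\,|\varphi(x)|^2dx\ >\ 0 .
\label{eq:c}
\end{equation}
This establishes Eq.~\eqref{eq:main}, or equivalently $\Gamma(\pggg)=\frac12c\,\alpha^8G_F^2Q^2m^5$.

With the low-energy value $Q\simeq0.046$ \cite{Qw}, we have $\alpha^3(G_Fm^2Q)^2=7.6\cdot10^{-33}$. Equation~\eqref{eq:old} could be an upper limit only if $c$, which contains no small parameter, were below about $3\cdot10^{-43}$. We now give a conditional bound on $c$ and an estimate of it.

\paragraph*{A conditional bound.}
How small could the rate be if the four unknown constants in Eq.~\eqref{eq:result} were tuned to minimize it? Let $w(t)$ be the combination of $t^2$, $t^3$, $t^4$, $t^{9/2}$, and $t^{9/2}\ln t$ that is orthogonal to the first four and has unit norm, with weight $t$ on $(0,1)$. Its moments are
\begin{equation}
W(\nu)=\int_0^1t^{\nu+1}w(t)\,dt=\frac{\sqrt{11}\,(\nu-2)(\nu-3)(\nu-4)(\nu-\frac92)}{(\nu+4)(\nu+5)(\nu+6)(\nu+\frac{13}2)^2}.
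\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\int_0^{x_0}x|\varphi|^2dx\ \geq\ x_0^2\,\Big|\int_0^1t\,w(t)\,\varphi(x_0t)\,dt\Big|^2,
\end{equation}
and the four constants drop out. A term $x^\nu\ln(1/x)$ contributes $x_0^\nu[W(\nu)\ln(1/x_0)-W'(\nu)]$ to the last integral. For $x_0=0.01$ the two known logarithms give $-7.7\cdot10^{-5}x_0^{9/2}$.

Now \emph{assume} that the remainder in Eq.~\eqref{eq:result} is a series in $x^\nu$ and $x^\nu\ln x$, $\nu=5,\frac{11}2,6,\dots$, with coefficients at most one in modulus. It then contributes at most $(1.71+0.98+0.25+0.05+\dots)\cdot10^{-5}x_0^{9/2}\simeq3.0\cdot10^{-5}x_0^{9/2}$. Under this assumption the leading-order branching ratio obeys
\begin{equation}
\text{BR}(\pggg)>4\cdot10^{-69},
\end{equation}
so even the most extreme tuning leaves it six orders of magnitude above Eq.~\eqref{eq:old}.

\paragraph*{An estimate.}
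Nothing suggests such tuning. The likely size of $c$ can be read from the gauge-invariant class $\M^{(0)}$. The dispersion relation for the vacuum polarization gives, up to a sign,
\begin{equation}
\M^{(0)}=\frac{2\alpha}{3\pi}\int_{4m^2}^\infty\frac{d\mu^2}{\mu^2}\,\rho(\mu^2)\,\M_Z(\mu),\qquad
\rho=\Big(1+\frac{2m^2}{\mu^2}\Big)\sqrt{1-\frac{4m^2}{\mu^2}},
\end{equation}
where $\M_Z(\mu)$ is the one-loop $Z$ amplitude with $m_Z\to\mu$ at fixed $\kappa$. The subtraction term is a contact interaction and does not contribute.

According to Eq.~(45) of Ref.~\cite{CDGT}, the logarithmic part of $\M_Z(\mu)$ for $\mu\gg m$ gives by itself the branching ratio
\begin{equation}
4.5\cdot10^{-9}\,\alpha\,(G_Fm^2Q)^2\,(m/\mu)^8L^2,\qquad L=\ln(\mu^2/m^2).
\end{equation}
We extrapolate this form down to threshold, treating $L$ as a number of order one. Since $\int d\mu^2\rho/\mu^6=3/(140m^4)$, the factor $(m/\mu)^4$ in the amplitude is replaced by $\alpha/(70\pi)$. Then $c\sim10^{-13}$, and
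\begin{equation}
\text{BR}(\pggg)\sim10^{-45},\qquad \Gamma(\pggg)\sim10^{-50}\text{ eV}.
\label{eq:est}
\end{equation}
The extrapolation is not controlled and the other three classes are of the same order, so Eq.~\eqref{eq:est} may be off by a few orders of magnitude.

For a muon in the vacuum polarization loop the condition $\mu\gg m$ does hold. That contribution has no Fierz factor of two and is suppressed by $(m/m_\mu)^4$. By itself it gives a branching ratio of about $10^{-62}$, already far above Eq.~\eqref{eq:old}.

\section{Discussion and conclusion}

The smallness of the one-loop amplitude of $\pggg$ has two causes. At order $1/m_Z^2$ the Fierz identity reduces every diagram to a product of currents, which cannot supply the angular momentum that the photons need. At order $1/m_{W,Z}^4$ a spin-two operator is available, but its matrix element \eqref{eq:zero} has no spin-two part for leptons at rest.

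A photon exchanged between the two currents carries the missing angular momentum. The resulting amplitude, Eq.~\eqref{eq:result}, is of first order in $G_F$. Thus Eq.~\eqref{eq:old} is not the leading Standard Model rate. The dependence on the weak scale expected in Ref.~\cite{BN} is restored, although with two more powers of $\alpha$ and apparently with a very small coefficient. The exact value of $c$ requires the classes $\M^{(0)},\dots,\M^{(3)}$ over the whole Dalitz plot, which we have not computed. By our estimate the decay remains far beyond experimental reach.

Reference~\cite{CDGT} suggested that the $1/m_{W,Z}^6$ suppression may extend to $\pi^0\to3\gamma$. In a pion, gluons can connect the two currents without any small coupling. We have not calculated that amplitude, but our result leads us to expect it at first order in $G_F$, as Dicus assumed \cite{Dicus}.

\begin{thebibliography}{99}
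\bibitem{BN} W. Bernreuther and O. Nachtmann, Z. Phys. C \textbf{11}, 235 (1981).
\bibitem{PC} A. Pokraka and A. Czarnecki, Phys. Rev. D \textbf{96}, 093002 (2017), arXiv:1707.09466.
\bibitem{CDGT} A. Czarnecki, D. Dagia, T. Gao, and R. Toor, Phys. Rev. D \textbf{113}, 073002 (2026), arXiv:2602.14899.
\bibitem{CD} A. Czarnecki and A. O. Davydov, arXiv:2606.27600.
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B \textbf{522}, 321 (1998).
\bibitem{soft} A. V. Manohar and P. Ruiz-Femen\'ia, arXiv:hep-ph/0311002; M. B. Voloshin, arXiv:hep-ph/0311204; P. D. Ruiz-Femen\'ia, arXiv:0705.1330.
\bibitem{GM} M. Gell-Mann, Phys. Rev. Lett. \textbf{6}, 70 (1961).
\bibitem{LET} F. E. Low, Phys. Rev. \textbf{96}, 1428 (1954); M. Gell-Mann and M. L. Goldberger, Phys. Rev. \textbf{96}, 1433 (1954).
\bibitem{CDP} V. Costantini, B. De Tollis, and G. Pistoni, Nuovo Cim. A \textbf{2}, 733 (1971).
\bibitem{Schubert} C. Schubert, Phys. Rept. \textbf{355}, 73 (2001).
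\bibitem{LY} L. D. Landau, Dokl. Akad. Nauk SSSR \textbf{60}, 207 (1948); C.-N. Yang, Phys. Rev. \textbf{77}, 242 (1950).
\bibitem{DR} D. A. Dicus and W. W. Repko, Phys. Rev. D \textbf{48}, 5106 (1993).
\bibitem{Qw} A. Czarnecki and W. J. Marciano, Phys. Rev. D \textbf{53}, 1066 (1996); K. S. Kumar, S. Mantry, W. J. Marciano, and P. A. Souder, arXiv:1302.6263.
\bibitem{Dicus} D. A. Dicus, Phys. Rev. D \textbf{12}, 2133 (1975).
\end{thebibliography}

\end{document}
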